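\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Differences of Almost Primes]{Differences of Almost Primes with Very Few Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $E_k$-number is a product of $k$ distinct primes, and every even integer is expected to be a difference of two such numbers. We prove that at most $(\log\log X)^{O(1)}$ even integers up to $X$ fail to be a difference of two $E_3$-numbers, and that at most $(\log X)^{1+o(1)}$ fail to be a difference of two $E_2$-numbers. For the remaining differences we obtain the Hardy--Littlewood asymptotic formula, with all but one prime factor of each number restricted to a short range.
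\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a positive even integer. De Polignac conjectured that infinitely many pairs of primes differ by $h$, and Hardy and Littlewood predicted their number. By the work of Zhang \cite{Zha} and Maynard \cite{May}, some values of $h$ do occur infinitely often. The set of $h$ that never occur is still poorly controlled. Li and Liu \cite{LL}, using a zero-free half-plane for Dirichlet $L$-functions, recently showed that it has at most $X^{1/2+o(1)}$ elements up to $X$.

The same questions arise for $E_k$-numbers, the products of exactly $k$ distinct primes. Goldston, Graham, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GGPY} proved that one of $2$, $4$, $6$ is infinitely often a difference of two $E_2$-numbers. Sono \cite{Sono} and Goldston, Panidapu, and Schettler \cite{GPS} bounded the gaps between several $E_2$-numbers. The parity problem keeps these sieve methods from deciding which differences occur, so the Hardy--Littlewood predictions tabulated in \cite{GPS} lie beyond them. Evans \cite{Eva} used the circle method to prove the predicted formula for pairs of $E_2$-numbers up to $x$ with one small prime factor, for almost all $h\le H$, once $H\ge(\log x)^{19+\epsilon}$. Her exceptional set is smaller than $H$ by a power of $\log x$.

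In this paper we reduce the exceptional set to logarithmic size for $E_2$-numbers, and to doubly logarithmic size for $E_3$-numbers. Let $D_{j,k}(X)$ count the positive even $h\le X$ for which there is no $E_j$-number $n$ such that $n+h$ is an $E_k$-number.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the bounds in the last column of the following table hold for all large $X$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc}
$(j,k)$ & Conjectured $D_{j,k}(X)$ & Upper bound for $D_{j,k}(X)$\\ \hline
$(2,2)$ & $0$ & $(\log X)(\log\log X)^C$\\
$(2,3),\ (3,2)$ & $0$ & $(\log X)^{1/2}(\log\log X)^C$\\
$(3,3),\ (2,4),\ (4,2)$ & $0$ & $(\log\log X)^C$
\end{tabular}
\end{center}
\end{theorem}

For example, almost every power of $2$ is a difference of two $E_3$-numbers, and almost every number $2^a3^b$ is a difference of two $E_2$-numbers.

Theorem~\ref{main} comes from an asymptotic formula. For large $x$ put
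\[L=\log x,\qquad \ell=\log L,\qquad P=\exp(\ell^5).\]
Given a set $\cP$ of primes in $(P,2P]$, let $\A_i$ be the set of products of $i$ distinct primes of $\cP$. Let $\vartheta(n)$ be $\log n$ if $n$ is prime and $0$ otherwise, and define
\[
\mathfrak R(h)=\sum_{a\in\A_{j-1}}\sum_{b\in\A_{k-1}}\sum_{\substack{x<n\le 2x\\ an+h=bn'}}\vartheta(n)\vartheta(n'),
\qquad
\mathfrak M=x\,|\A_{j-1}|\sum_{b\in\A_{k-1}}\frac1b,
\]
\[
\mathfrak S(h)=\prod_{p\mid h}\frac p{p-1}\prod_{p\nmid h}\Bigl(1-\frac1{(p-1)^2}\Bigr).
\]

\begin{theorem}\label{asymp}
There is an absolute constant $C$ with the following property. Let $j,k\ge2$ with $j+k\le6$, let $x$ be large, let $1/L\le\delta\le1$, and let $\cP$ consist of all primes in $(P,2P]$. Then
\[|\mathfrak R(h)-\mathfrak S(h)\mathfrak M|\le\delta\,\mathfrak M\]
for all but at most $\delta^{-2}L^{(6-j-k)/2}\ell^{C}$ positive even $h\le\exp(L/\ell^C)$.
\end{theorem}

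In particular, there are $y(\log y)^{-2+o(1)}$ pairs of $E_3$-numbers up to $y$ at distance $h$ for almost all even $h$ below a large fixed power of $\log\log y$. We fall short of the conjectures themselves. The theorems settle no prescribed $h$, and they do not lower the bound $6$ of \cite{GGPY}.

The proof belongs to the line of work on divisibility graphs begun by Tao \cite{Tao}, Helfgott and Radziwi{\l}{\l} \cite{HR}, and Pilatte \cite{Pil}. Closest to it are OpenAI's dilation graphs \cite{OAIa,OAIb} and the subsequent papers of Lichtman \cite{Lic} and Hughes \cite{Hug}. For instance, \cite[Theorem 12]{Hug} treats a fixed shift when one of the two numbers has sufficiently many small prime factors. From this work we take the ideas of dilating by many auxiliary primes, subtracting major arcs from the kernel, and computing a high moment in a model with independent residues. With only two to four small primes available, no power of $\log x$ can be wasted. Our new estimate, Theorem~\ref{norm}, saves the square root of the number of shifts together with $(\log x)^{1/4-o(1)}$ for each small prime.

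\section{Theorems of OpenAI, Tal, and Harsha--Srinivasan}

Besides standard facts, for which see \cite{IK}, we use two results. The first is from a recent preprint.

\begin{theorem}[OpenAI, \cite{OAIq}]\label{qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

It enters only through two consequences of the explicit formula. If $2\le y\le x^2$, $d\le x$, $|t|\le x^3$, $\chi$ is a character modulo $d$, and $(c,d)=1$, then
\begin{gather}
\sum_{y<p\le2y}\chi(p)p^{it}\ll \frac y{1+|t|}+y^{9/10}L^2,\label{charsum}\\
\sum_{\substack{n\le y\\ n\equiv c\ (d)}}\vartheta(n)=\frac y{\varphi(d)}+O(y^{9/10}L^2).\label{pnt}
\end{gather}

The second concerns Boolean circuits made of AND, OR, and NOT gates with unbounded fan-in. Its part (ii) sharpens a theorem of Braverman \cite{Bra}.

\begin{theorem}[Tal, \cite{Tal}; Harsha--Srinivasan, \cite{HS}]\label{circuits}
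Let $\Xi\colon\{0,1\}^n\to\{0,1\}$ be computed by a circuit of depth $d$ and size at most $Z\ge4$, and let $0<\epsilon<1/2$. For some $t\le(\log_2 Z)^{O(d)}\log(1/\epsilon)$ the following hold.
\begin{enumerate}
\item[(i)] There is a polynomial of degree at most $t$ whose mean square distance from $\Xi$ is at most $\epsilon$.
\item[(ii)] Under any distribution for which every $t$ bits are jointly uniform, the mean of $\Xi$ is within $\epsilon$ of its uniform mean.
\end{enumerate}
\end{theorem}

We now fix our parameters. With an absolute constant $C_0$ to be chosen in Lemma~\ref{formula}, put
\begin{gather*}
\kappa=j+k-2\in\{2,3,4\},\qquad Q=\exp(\ell^3),\qquad m=2\lceil\ell\rceil,\qquad s=3m\kappa/2,\\
J=\lfloor L/\ell^{C_0}\rfloor,\qquad R=4J\lceil\ell^5\rceil,\qquad \varepsilon=P^{-10sR}.
\end{gather*}
Implied constants are absolute, $x$ is large, and $e(\alpha)=e^{2\pi i\alpha}$. We will use without comment that
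\[L^{O(m)}=Q^{o(1)},\qquad Q^{O(m)}=P^{o(1)},\qquad \sum_{P<p\le2P}\frac1p\le\frac13.\]

Let $\Pi$ be a product of distinct primes from $(P,2P]$. A \emph{formula} on $\Z/\Pi\Z$ is the indicator function of a conjunction of disjunctions of conditions $r\equiv c$ or $r\not\equiv c\pmod p$, where $p\mid\Pi$, with at most $\exp(\ell^{11})$ conditions in all. For a frequency $\xi\in\Pi^{-1}\Z/\Z$, let $\deg\xi$ be the number of primes in its denominator. As we recall, Braverman's theorem serves in \cite{OAIc} for a comparison similar to part (b) below.

\begin{lemma}\label{formula}
If $C_0$ is large enough, then every formula $\Xi$ on $\Z/\Pi\Z$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_{\deg\xi>L}|\widehat\Xi(\xi)|^2\le\varepsilon$.
\item[(b)] If $(S,\Pi)=1$, the mean of $\Xi(nS)$ over $x<n\le2x$ is within $\varepsilon$ of the mean of $\Xi$ over $\Z/\Pi\Z$.
\end{enumerate}
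\end{lemma}

\begin{proof}
Generate $r\bmod p$ as $\lfloor pU_p\rfloor$, with independent $U_p$ uniform in $[0,1)$. Truncating every $U_p$ to $\lceil2L\rceil$ binary digits changes $r$ with probability at most $1/x$. After truncation, each congruence amounts to two comparisons of a binary integer with constants. So $\Xi$ becomes a circuit of bounded depth and size $\exp(O(\ell^{11}))$. Theorem~\ref{circuits} applies with error $\varepsilon/4$ and an integer $t$ satisfying
\[\log(1/\varepsilon)\le t\le\ell^{O(1)}\log(1/\varepsilon)\le J\ell^{O(1)},\]
where the exponents do not depend on $C_0$. Choose $C_0$ so that $(2P)^t\le x^{1/10}$. Then $t\le L$ and $\varepsilon\ge x^{-1/10}$.

The conditional expectation, given $r$, of the polynomial in (i) involves only frequencies of degree at most $t$. Its $L^2$ distance from $\Xi$ is at most $\varepsilon^{1/2}/2+x^{-1/2}$. This proves (a).

For (b) we use a device of \cite{AGM}. Let $\nu$ be the density of $nS\bmod\Pi$ relative to uniform measure, and let $\nu_1$ be the part of its Fourier expansion with $1\le\deg\xi\le t$. Summing geometric series gives $\eta:=\|\nu_1\|_\infty\ll(2P)^{3t}/x\le x^{-7/10}$. The probability density $(\nu-\nu_1+\eta)/(1+\eta)$ is within $O(\eta)$ of $\nu$ in $L^1$, and it makes any $t$ of the residues $r_p=r\bmod p$ jointly uniform. Put $U_p=(r_p+V_p)/p$ with independent $V_p$ uniform in $[0,1)$, and apply (ii) to the digits of the $U_p$. The total error is at most $\varepsilon/4+2/x+O(\eta)\le\varepsilon$.
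\end{proof}

Let $\cH$ be a set of $M$ positive integers up to $e^J$, where $1\le M\le L^4$, and choose signs $\sigma_h=\pm1$ for $h\in\cH$. Until Section~\ref{last}, $\cP$ is the set of primes in $(P,2P]$ that divide no element of $\cH$. This omits at most $L^5$ primes, so $N=|\cP|$ satisfies $P/L\le N\le P$. Define an operator $T$ on $\ell^2(\Z)$ by the matrix
\[T(n,n')=\sum_{h\in\cH}\sigma_h\,\#\{(a,b)\in\A_{j-1}\times\A_{k-1}:an+h=bn'\}.\]

\begin{theorem}\label{norm}
Let $f$ be a real function supported on the integers in $(x,2x]$, with $|f|\le2L$ and $\|f\|^2\ge x$. Suppose that for every interval $I$ and every $d\le Qe^J$,
\begin{equation}\label{hyp}
\sum_{c\bmod d}\Bigl|\sum_{n\in I,\ n\equiv c\ (d)}f(n)\Bigr|\le xP^{-1/2}.
\end{equation}
Then $\|T^*f\|\ll M^{1/2}P^{\kappa/2}J^{-\kappa/4}\|f\|$.
\end{theorem}

Here is the plan. If $T^*f$ is large, then $f$ correlates with itself along paths of $3m$ steps. In Section~\ref{paths} we arrange that the primes on a path are distinct, and we subtract the major arcs from each group of three steps. In Section~\ref{bags} we restrict the multipliers $a$ to a changing supply of $J$ primes. This leaves about $MJ^{\kappa/2}$ choices per step, and it makes neighborhoods small enough for a moment argument. We prove square-root cancellation in these choices up to a factor $L^{O(1)}$. That factor is paid only once in $3m\ge\log L$ steps, so it costs just a constant per step.

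\section{Computations with Paths}\label{paths}

Put $Y=\lfloor P^\kappa/Q^2\rfloor\ge P$. With $c_q$ denoting the Ramanujan sum, define
\[\varrho_q(u)=\frac{c_q(u)}Y\max\Bigl(0,1-\frac{|u|}Y\Bigr),\qquad\varrho=\sum_{q\le Q}\varrho_q,\qquad\omega(\alpha)=\sum_u\varrho(u)e(u\alpha).\]
Thus $\omega$ is the sum of the translates of $|Y^{-1}\sum_{0\le u<Y}e(u\alpha)|^2$ by the reduced fractions modulo $1$ with denominator at most $Q$. All translates but the nearest contribute $O(Q^6/Y^2)$ in total. Hence $0\le\omega\le2$, and
\begin{equation}\label{major}
1-\omega(\alpha)\ll Q^{-2}\qquad\text{if }|\alpha-c/q|\le QP^{-\kappa}\text{ with }q\le Q.
\end{equation}
Since $|\varrho|\le Q^2/Y$, we also have
\begin{equation}\label{rho}
\sum_{u\equiv u_0\ (g)}|\varrho(u)|\ll Q^2\Bigl(\frac1g+\frac1Y\Bigr).
\end{equation}

\begin{definition}
A \emph{forward step} is a triple $(a,h,b)\in\A_{j-1}\times\cH\times\A_{k-1}$. Its reverse $(b,-h,a)$ is a \emph{backward step}. A step $(a,h,b)$ of either kind has weight $\sigma_{|h|}$, and it \emph{leads} from $n$ to $n'$ if $an+h=bn'$.

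A \emph{path} $\gamma$ consists of steps $(a_i,h_i,b_i)$, $1\le i\le3m'$, of alternating directions, together with integers $u_1,\dots,u_{m'}\in(-Y,Y)$. Its direction is that of its first step. Put
\begin{gather*}
A=\prod_ia_i,\qquad B=\prod_ib_i,\qquad D_i=\prod_{i'<i}b_{i'}\prod_{i'>i}a_{i'},\qquad D_z^*=\frac{D_{3z-1}}{b_{3z-2}\,a_{3z}},\\
c^\circ=\sum_ih_iD_i,\qquad c=c^\circ+\sum_zh_{3z-1}u_zD_z^*,\\
w(\gamma)=\prod_i\sigma_{|h_i|}\prod_z\bigl(1_{u_z=0}-\varrho(u_z)\bigr).
\end{gather*}
The path has weight $w(\gamma)$, and it leads from $n$ to $n'$ if $An+c=Bn'$. Steps $3z-2$, $3z-1$, $3z$, together with $u_z$, form a path called the $z$th \emph{block}. The prime factors of the $a_i$ and $b_i$ are the \emph{labels}, and the path is \emph{open} if they are all distinct. Let $\Gamma$ be the set of open forward paths with $m$ blocks.
\end{definition}

The equation of a path is the composite of the equations of its blocks. The equation of a block with $u=0$ is the composite of those of its steps. If an open path leads from one integer to another, then the intermediate values are integers too, since their denominators divide both $A$ and $B$. Reversing the steps and their order, with each $u_z$ kept in its block, preserves the weight and exchanges $n$ with $n'$. Since $m$ is even, $\Gamma$ is closed under reversal. Its members have $\Omega(A)=\Omega(B)=s$, where $\Omega$ counts prime factors with multiplicity. Also $|\Gamma|\le P^{3s}$ and $|w(\gamma)|\le1$.

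We will often use the following \emph{branching bound}. Given $n=x^{1+o(1)}$ and the $a_i,h_i,u$ of a step or a block, there are at most $L^{O(1)}$ choices of the $b_i$ for which it leads from $n$ to an integer. For a step this holds because $an+h$ has at most $L$ prime factors in $\cP$. For a block, $b_1$ divides $n_1=a_2a_3(a_1n+h_1)+h_2u$, then $b_2$ divides $n_2=n_1/b_1+h_2a_3$, and then $b_3$ divides $n_2/b_2+h_3$. All of these integers have size $x^{1+o(1)}$.

A \emph{chain} is a sequence of at most $m$ links of alternating directions, leading successively through integers $n_0\in(x,2x],n_1,n_2,\dots$. The links are either all steps or all open blocks. Its weight is the product of their weights, and $A,B,D_i,c$ are defined as for paths.

\begin{lemma}\label{repeat}
Among the forward chains of a given kind and length, those with a repeated label have total absolute weight at most $xP^{\Omega(A)-1}Q^{O(m)}$.
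\end{lemma}

\begin{proof}
No single link has a repeated label; for a step this is because $(a,b)$ divides $h$. By the branching bound and \eqref{rho}, appending a link multiplies the total absolute weight by at most $Q^{O(1)}$ times the number of choices of its $a_i$. So we may assume that the last link is the first one to repeat a label. If a repeated label divides one of its $a_i$, that label has only $O(s)$ possible values, and we are done.

Otherwise all repetitions occur among the $b_i$ of the last link. Fix which labels coincide, and fix the $h_i$ and $u_z$. Summing over these data costs $Q^{O(m)}$. If there are $t$ repetitions, then $1\le t\le3\kappa$, and the labels can be chosen in at most $P^{\Omega(AB)-t}$ ways. Put $g=(A,B)$, so that $\Omega(g)\le t$. The condition $B\mid An_0+c$ forces $g\mid c$ and leaves $O(xg/B)$ values of $n_0$. This suffices if $\Omega(g)<t$.

If $\Omega(g)=t$, take a label $p\mid g$, say $p\mid a_v$, and regard $c$ as a polynomial in the distinct labels. The monomial $D_v$ does not contain $p$, and we claim that its coefficient is $h_v\ne0$. Indeed, for $i<v$ the monomial $D_i$ contains $p$. For $i>v$ it lacks the labels of $a_i$, which occur in $D_v$. Finally, all $D_i$ have the same degree, and the $D_z^*$ have smaller degree. Thus $c|_{p=0}$ is a nonzero polynomial of degree at most $s$ in the other labels. It vanishes on a proportion at most $s/N$ of the tuples from $\cP$. When it does not vanish, its absolute value is at most $x$, and at most $L$ values of $p$ divide it. So the condition $p\mid c$ saves a factor $L^{O(1)}/P$, as required.
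\end{proof}

Let $\B(n,n')$ be the total weight of the open forward blocks leading from $n$ to $n'$. Define $T'$ in the same way, but with $\varrho(u)$ in place of $1_{u=0}-\varrho(u)$. Then $TT^*T-\B-T'$ counts the chains of three steps with a repeated label. We bound $T'$ by factoring out a short sum over primes, as in the method of Matom\"aki and Radziwi{\l}{\l} \cite{MR}.

\begin{lemma}\label{majorlemma}
If $f$ is as in Theorem~\ref{norm} and $|f'|\le1$, then
\[|\langle f,T'f'\rangle|\le xP^{\kappa+j-1}Q^{-1}.\]
\end{lemma}

\begin{proof}
A forward block has $\Omega(A)=\kappa+j-1$ and $\Omega(B)=\kappa+k-1$. Write $a_2=pa'$ with $p\in\cP$ and $a'\in\A_{k-2}$, which counts each block $k-1$ times. We first drop the requirement that $p,a'$ and the other $a_i,b_i$ be pairwise coprime. An added term with $3\kappa-t$ distinct labels has $g=(A,B)\le(2P)^t$. For fixed steps, the equation $An+c=Bn'$ confines $u$ to one class modulo $g$, and then $n$ to one class modulo $B/g$. By \eqref{rho}, the added terms contribute at most
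\[L^{O(1)}xQ^2\sum_{1\le t\le3\kappa}P^{\kappa+j-1-t}(1+P^t/Y)\le xP^{\kappa+j-3/2}.\]

Now fix $h_1,h_2,h_3$ and $q\le Q$, and replace $\varrho$ by $\varrho_q$. Put $d=q|h_2|$, which is coprime to the primes of $\cP$, and put $Z=xP^{\kappa-1}$. The sum to be estimated is $\sum_yF_2(y)\Psi(y)$, where
\begin{gather*}
F_1(y)=\sum_{a'(a_1n+h_1)=y}f(n),\qquad F_2(y)=\sum_{p\in\cP,\ p\mid y}F_1(y/p),\\
\Psi(y)=\sum_{\substack{a_3,b_1,b_2,b_3,n',u\\ a_3y+h_2(b_1a_3+u)+h_3b_1b_2=Bn'}}f'(n')\varrho_q(u).
\end{gather*}
The functions $F_1$ and $F_2$ are bounded by $L^{O(1)}$, and they are supported on $y\asymp Z$ and $y\asymp ZP$ respectively. By \eqref{hyp}, $F_1$ satisfies the same inequality with $Z$ in place of $x$.

For $y\asymp ZP$, the branching argument gives $|\Psi(y)|\le L^{O(1)}QP^{j-1}$. Replacing $y$ by $y+vd$ changes $u$ by $\pm vqa_3$, which leaves $c_q(u)$ unchanged. Hence
\[|\Psi(y+vd)-\Psi(y)|\le L^{O(1)}P^{j-1}\frac{|v|Q^2P^{j-1}}Y\le L^{O(1)}P^{j-1}Q^{-3}\qquad(v\ll P/Q^7).\]
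Put $U=ZQ^7/d$, and let $G(\xi,c)$ be the sum of $F_2(y)$ over $\xi<y\le\xi e^{1/U}$ with $y\equiv c\pmod d$. The relevant intervals have length $\asymp dP/Q^7$. Averaging over them, we get
\begin{equation}\label{smooth}
\Bigl|\sum_yF_2(y)\Psi(y)\Bigr|\le L^{O(1)}P^{j-1}\Bigl(\frac{ZP}{Q^3}+QV\Bigr),\quad V=U\int_0^\infty\sum_{c\bmod d}|G(\xi,c)|\frac{d\xi}\xi.
\end{equation}

For $v=1,2$, define $F_{v,t}\in\ell^2(\Z/d\Z)$ by $F_{v,t}(c)=\sum_{y\equiv c}F_v(y)y^{it}$. Cauchy's inequality and Plancherel's theorem give
\[V^2\ll d\int_{-\infty}^\infty\|F_{2,t}\|^2\min(1,U^2/t^2)\,dt.\]
The group $(\Z/d\Z)^\times$ acts unitarily on $\ell^2(\Z/d\Z)$. Diagonalizing this action shows that
\[\|F_{2,t}\|\le\max_{\chi\bmod d}\Bigl|\sum_{p\in\cP}\chi(p)p^{it}\Bigr|\cdot\|F_{1,t}\|.\]
For $|t|\le P^{1/10}$, partial summation gives $\|F_{1,t}\|_1\ll ZP^{-2/5}$, while $\|F_{1,t}\|_\infty\le L^{O(1)}Z/d$. This range contributes at most $L^{O(1)}(ZP)^2P^{-3/10}$ to $V^2$. For $P^{1/10}<|t|\le x^3$, the maximum is at most $L^{O(1)}P^{9/10}$ by \eqref{charsum}. Within one residue class the frequencies $\log y$ are $\gg d/Z$ apart, so the mean value theorem \cite{MV} gives
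\[\int\|F_{1,t}\|^2\min(1,U^2/t^2)\,dt\ll(U+Z/d)\sum_y|F_1(y)|^2\le L^{O(1)}Q^7Z^2/d.\]
This range contributes at most $L^{O(1)}Q^7(ZP)^2P^{-1/5}$. The range $|t|>x^3$ contributes at most $(ZP)^2x^{-1/2}$ by the trivial bound. Thus $V\le ZP^{19/20}$. We insert this in \eqref{smooth} and sum over the at most $M^3Q$ choices of $h_1,h_2,h_3,q$.
\end{proof}

\begin{lemma}\label{amplify}
Let $f$ be as in Theorem~\ref{norm}, and suppose that $\tau=\|T^*f\|/\|f\|$ is at least $P^{\kappa/2}/L$. Then
\[\sum_{\gamma\in\Gamma}w(\gamma)\sum_{An+c=Bn'}f(n)f(n')\ge(\tau/2)^{3m}\|f\|^2.\]
\end{lemma}

\begin{proof}
Put $f'=T^*TT^*f$. Jensen's inequality for the spectral measure of $TT^*$ gives
\[\langle f,TT^*Tf'\rangle=\|f'\|^2\ge\tau^6\|f\|^2\ge xP^{3\kappa}L^{-6}.\]
The branching bound gives $|f'|\le L^{O(1)}P^{\kappa+k-1}$. By Lemmas~\ref{repeat} and~\ref{majorlemma}, replacing $TT^*T$ by $\B$ changes the inner product by at most $L^{O(1)}xP^{3\kappa}/Q$. Hence $\|\B^*f\|\ge\|f'\|/2\ge\tau^3\|f\|/2$. A second use of Jensen's inequality gives
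\[\langle(\B\B^*)^{m/2}f,f\rangle\ge(\tau^3/2)^m\|f\|^2\ge xP^sL^{-O(m)}.\]
The left side is a sum over chains of $m$ open blocks. By Lemma~\ref{repeat}, those with a repeated label contribute at most $xP^{s-1}Q^{O(m)}$. The others are the paths of $\Gamma$.
\end{proof}

\section{Computations with Independent Residues}\label{bags}

Call an element $S\in\A_J$ a \emph{bag}, and let $\Pi$ be the product of the primes of $\cP$. A \emph{vertex} is a pair $(y,S)$ with $y\in S\Z$. On functions of vertices, extended by zero to other pairs, define
\begin{equation}\label{bagop}
(\T F)(y,S)=\sum_{\substack{\gamma\in\Gamma\\ A\mid S,\ (B,S)=1}}w(\gamma)\,F(y+cD,DB),\qquad D=S/A.
\end{equation}
If $y=nS$, then $y+cD=D(An+c)$. So $(y+cD,DB)$ is a vertex exactly when $\gamma$ leads from $n$ to an integer. Reversal of paths shows that $\T$ is symmetric. This is a form of the dilation in \cite{OAIa}; it also resembles the Kikuchi matrices of \cite{WEM}.

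We must first remove vertices near which there are accidental coincidences.

\begin{definition}
Fix a bag $S$ and a residue $r$ modulo $\Pi/S$. A \emph{route} of length $v\le3m$ is an initial segment
\[\beta=(a_1,h_1,b_1,\dots,a_{v-1},h_{v-1},b_{v-1},a_v,h_v)\]
of a path occurring in \eqref{bagop}. Put
\[y_i=\sum_{i'\le i}h_{i'}\frac{S\,b_1\cdots b_{i'-1}}{a_1\cdots a_{i'}},\qquad y_\beta=y_v.\]
The route is \emph{valid} if $b_i\mid r+y_i$ for all $i<v$. A prime $p\in\cP$ is \emph{met} by $\beta$ if $p\nmid Sb_1\cdots b_{v-1}$ and $p\mid r+y_\beta$. We call $(S,r)$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Distinct valid routes of equal length have distinct values $y_\beta$.
\item[(G2)] No prime is met by two distinct valid routes of equal length.
\item[(G3)] No valid route meets more than $\log P$ primes.
\end{enumerate}
A vertex $(y,S)$ is good if $(S,y\bmod\Pi/S)$ is good.
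\end{definition}

We have $|y_\beta|\le x/2$, so a nonzero difference $y_\beta-y_{\beta'}$ has at most $L$ prime factors in $\cP$. By (G3), a good pair has at most $L^{O(m)}$ valid routes.

\begin{lemma}\label{rare}
Choose a bag $S$ and an integer $n\in(x,2x]$ uniformly and independently. Then $(nS,S)$ is good with probability at least $1-P^{-1/2}$.
\end{lemma}

\begin{proof}
List the primes of $S$ in random order as $p_1,\dots,p_J$. There are at least $N^J/2$ equally likely lists. The \emph{pattern} of one or two routes records the $h_i$, the indices of the primes forming each $a_i$, and the way in which the $b_i$ are formed from further distinct primes $p_1',\dots,p_t'$. There are $L^{O(m)}$ patterns. Given a pattern and all these primes, validity has probability at most $2P^{-t}$ over $n$.

For (G1), regard $y_\beta$ as a polynomial in the $p_i$ and $p_i'$. Its successive monomials have strictly decreasing degree in the $p_i$, so the polynomial determines every entry of $\beta$. For distinct routes, $y_\beta-y_{\beta'}$ is therefore a nonzero polynomial of degree at most $J$. It has at most $JN^{J+t-1}$ zeros in $\cP^{J+t}$. Each pattern thus violates (G1) with probability at most $4J/N$.

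If $y_\beta\ne y_{\beta'}$, a prime met by both routes has at most $L$ possible values, and it imposes one more congruence on $n$. This has probability at most $2L/P$ per pattern. Finally, each pattern violates (G3) with probability at most $2(\sum_{p\in\cP}1/p)^{\log P}\le2/P$. All moduli used here are $x^{o(1)}$.
\end{proof}

We now let the residue $r$ vary independently of $y$. Consider finitely supported functions $\psi(y,S,r)$, with $y\in\Z$ and $r\in\Z/\Pi\Z$, that vanish unless $S\mid r$. Put
\[\|\psi\|^2=\sum_{y,S}\E_{r\bmod\Pi}|\psi(y,S,r)|^2.\]
Let $\T$ act as in \eqref{bagop}, with summand $w(\gamma)\psi(y+cD,DB,r+cD)$. For fixed $S$, write $\psi_S(y,r)$ for $\psi$ viewed as a function of $y$ and of $r\bmod\Pi/S$, and expand it as
\[\psi_S(y,r)=\int_0^1\sum_{\xi\in(S/\Pi)\Z/\Z}\widehat\psi_S(\theta,\xi)\,e(\theta y+\xi r)\,d\theta.\]
Define
\[\cN(\psi)^2=\sum_S\frac1S\int_0^1\sum_\xi\max\Bigl(1,\frac{\deg\xi}L\Bigr)^s|\widehat\psi_S(\theta,\xi)|^2\,d\theta.\]
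Without the maximum, the right side would be $\|\psi\|^2$. Call $\psi$ \emph{good} if $\psi_S(y,r)=0$ whenever $(S,r)$ is not good. For $d\mid\Pi/S$, let $\E_d$ denote averaging over the residues of $r$ modulo the primes dividing $d$, and put $\Delta_d=\prod_{p\mid d}(1-\E_p)$.

A \emph{word} is the sequence of steps of a path in $\Gamma$, without the $u_z$. Given a word with $A\mid S$ and $(B,S)=1$, let $\psi_S^{(v)}$ be the part of the Fourier expansion of $\psi_S$ in which $b_v$ is the last $b_i$ to share a prime with the denominator of $\xi$. We take $v=0$ if there is no such $b_i$. Thus
\[\psi_S^{(0)}=\E_B\psi_S,\qquad\psi_S^{(v)}=\sum_{1<d\mid b_v}\E_{b_v\cdots b_{3m}/d}\,\Delta_d\psi_S\quad(v\ge1).\]
Put $K=MJ^{\kappa/2}$. The next lemma is the source of our saving. At a good pair, a prime met at step $v$ determines the route leading to it, so the first $v$ steps contribute almost no choices.

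\begin{lemma}\label{pivot}
If $\psi$ is good and $0\le v\le3m$, then
\[\Sigma_v(\psi):=\sum_S\frac1S\sum_{\rm words}\sum_y\E_{r\bmod\Pi/S}\,1_{B\mid r+c^\circ D}\,|\psi_S^{(v)}(y,r)|^2\le L^{O(1)}K^{3m-v}\cN(\psi)^2.\]
\end{lemma}

\begin{proof}
For $v=0$ the indicator averages to $1/B$. The sum of $1/B$ over the $b_i$ is at most $1$, and there are at most $K^{3m}$ choices of the $a_i,h_i$.

Let $v\ge1$. Since $c^\circ D\equiv y_i\pmod{b_i}$, the indicator says that $b_i\mid r+y_i$ for every $i$. At the cost of a constant factor, we treat the terms $d\mid b_v$ separately. The conditions modulo $g=b_v\cdots b_{3m}/d$ average to $1/g$, after which Jensen's inequality removes $\E_g$. The sum of $1/g$ over $b_v/d,b_{v+1},\dots,b_{3m}$ is at most $1$. There are at most $J^\kappa K^{3m-v}$ choices of the $a_i,h_i$ with $i>v$. Hence
\[\Sigma_v(\psi)\le L^{O(1)}K^{3m-v}\sum_S\frac1S\sum_y\sum_d\E_r\,\mu_d\,|\Delta_d\psi_S|^2.\]
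Here $d$ runs over the divisors of $\Pi/S$ with between $1$ and $\kappa$ prime factors, and $\mu_d(r)$ counts the valid routes of length $v$ that meet every prime of $d$.

Suppose that $\mu_d(r)\ge2$. If we alter $r$ only at the primes of a proper divisor $d_1$ of $d$, these routes remain valid, and they still meet the primes of $d/d_1$. So (G2) fails, and $\E_{d_1}\psi_S(y,r)=0$. It follows that $|\Delta_d\psi_S|=|\E_d\psi_S|$ at $r$. Therefore
\[\E_r\,\mu_d|\Delta_d\psi_S|^2\le\E_r|\Delta_d\psi_S|^2+\E_r\Bigl(|\psi_S|^2\,\E_d\bigl(\mu_d(\mu_d-1)\bigr)\Bigr).\]
A frequency $\xi$ survives $\Delta_d$ for at most $(1+\deg\xi)^\kappa$ values of $d$. So the first terms total at most $(2L)^\kappa\cN(\psi)^2$. In the second terms $(S,r)$ is good. The validity of a route counted by $\mu_d$ does not depend on $r\bmod d$, so (G1) and (G3) give
\[\sum_d\E_d\bigl(\mu_d(\mu_d-1)\bigr)\le\sum_{\substack{\beta\ne\beta'\ \text{valid}\\ \text{of length }v}}\ \sum_{d\mid y_\beta-y_{\beta'}}\frac1d\le\frac{L^{O(m)}}P\le1.\qedhere\]
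\end{proof}

\begin{theorem}\label{model}
There is a number $\lambda$ with $1\le\lambda\le L^{O(1)}K^{3m/2}$ such that
\[|\langle\T\phi,\psi\rangle|\le\lambda\,\cN(\phi)\,\cN(\psi)\]
for all good $\phi$ and $\psi$.
\end{theorem}

\begin{proof}
Let $\sum^*$ denote summation with weight $1/(DAB)$ over words, over $D\in\A_{J-s}$ coprime to $AB$, and over
\[\xi\in(DAB/\Pi)\Z/\Z,\qquad\eta\in A^{-1}\Z/\Z,\qquad\eta'\in B^{-1}\Z/\Z,\]
together with integration over $0\le\theta\le1$. Put
\begin{gather*}
X=\widehat\psi_{DA}(\theta,\xi+\eta'),\qquad X'=\widehat\phi_{DB}(\theta,\xi+\eta),\\
\alpha=D(\theta+\xi+\eta+\eta'),\qquad\omega_z=\omega(\alpha h_{3z-1}D_z^*).
\end{gather*}
A term of $\langle\T\phi,\psi\rangle$ requires $r\equiv0\pmod{DA}$ and $r\equiv-cD\pmod B$. Applying Parseval's identity in $y$ and in the other residues, and then summing over the $u_z$, we obtain
\begin{equation}\label{fourier}
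\langle\T\phi,\psi\rangle=\sum\nolimits^*\overline XX'\,e(\alpha c^\circ)\prod_i\sigma_{|h_i|}\prod_{z=1}^m(1-\omega_z).
\end{equation}

Let $g$ and $g'$ be the denominators of $\eta$ and $\eta'$. We begin with the crude bounds
\begin{equation}\label{crude}
\sum\nolimits^*\frac{g'}g|X|^2\le L^{O(m)}\cN(\psi)^2,\qquad\sum\nolimits^*\frac g{g'}|X'|^2\le L^{O(m)}\cN(\phi)^2.
\end{equation}
For the first, fix $S=DA$ and $\zeta=\xi+\eta'$. There are $L^{O(m)}$ choices of the $a_i$, the $h_i$, and $g\mid A$, and then at most $g$ choices of $\eta$. Since $g'$ is the greatest common divisor of $B$ and the denominator of $\zeta$, the sum of $g'/B$ over the $b_i$ is at most $(1+\deg\zeta)^s$. This proves the first bound, and the second is symmetric.

Let $v$ be the last index with $(b_v,g')>1$, or $0$ if there is none. Let $v'$ be the first index with $(a_{v'},g)>1$, or $3m+1$ if there is none. Call block $z$ \emph{free} if $v<3z-2$ and $3z<v'$. We divide \eqref{fourier} into three parts.

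\smallskip
\emph{Terms with a free block.} Let $z$ be the first free block, and fix all variables except $a=a_{3z}$ and $b=b_{3z-2}$. Apart from $(a,b)=1$, the conditions on $a$ and on $b$ are separate: each must be coprime to $D$, to the other labels, and to the denominator of $\xi$. The numbers $\alpha$ and $\alpha_1=\alpha h_{3z-1}D_z^*$ are fixed. The coefficient $X$ does not depend on $b$, and $X'$ does not depend on $a$. Among all the $D_i$ and $D_{z'}^*$, only $D_{3z-1}=D_z^*ab$ involves both. So the sum over $a,b$ is a bilinear form with coefficients bounded by $|X|/a$ and $|X'|/b$, and with matrix
\[(1-\omega(\alpha_1))\,e(\alpha_1ab)\,1_{(a,b)=1}.\]

We claim that this matrix has norm $\ll L^{1/2}P^{\kappa/2}Q^{-1/2}$. Removing the coprimality condition costs $O(P^{\kappa/2-1})$, by Schur's test. Choose a reduced fraction $c/q$ with $q\le P^\kappa/Q$ and $|\alpha_1-c/q|\le Q/(qP^\kappa)$. If $q\le Q$, the claim follows from \eqref{major}. Otherwise, we have $a\le U_1$ and $b\le U_2$, where $U_1,U_2\ge P$ and $U_1U_2\ll P^\kappa$. Vinogradov's estimate bounds the squared norm of $(e(\alpha_1ab))$ by
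\[\sum_{|n|\le U_2}\min(U_1,\|\alpha_1n\|^{-1})\ll(U_2/q+1)(U_1+q\log q)\ll LP^\kappa/Q,\]
which proves the claim. The bilinear form is therefore
\[\ll L^{1/2}Q^{-1/2}\Bigl(\sum_a\frac{g'}g\frac{|X|^2}a\Bigr)^{1/2}\Bigl(\sum_b\frac g{g'}\frac{|X'|^2}b\Bigr)^{1/2}.\]
Apply Cauchy's inequality in the remaining variables. The two resulting sums are those of \eqref{crude}, with $b$ omitted from the first and $a$ from the second, and the same proof bounds them. These terms total at most $L^{O(m)}Q^{-1/2}\cN(\phi)\cN(\psi)$.

\smallskip
\emph{Removing the $\omega_z$ from the other terms.} Since $0\le\omega\le2$, we have
\[\Bigl|\prod_z(1-\omega_z)-1\Bigr|\le\sum_z\omega_z.\]
Block $z$ is not free. So either $g$ has a prime factor $p\mid a_1\cdots a_{3z}$, or $g'$ has a prime factor $p\mid b_{3z-2}\cdots b_{3m}$. In both cases $p\nmid h_{3z-1}DD_z^*$. In the first case, \eqref{rho} gives
\[\sum_{\eta\in g^{-1}\Z/\Z}\omega_z\le g\sum_{p\mid u}|\varrho(u)|\ll gQ^2/P.\]
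Inserting $\omega_z$ into these terms of the first sum in \eqref{crude} thus saves a factor $Q^2/P$. In the second case we insert it into the second sum. By Cauchy's inequality, replacing $\prod_z(1-\omega_z)$ by $1$ costs at most $L^{O(m)}QP^{-1/2}\cN(\phi)\cN(\psi)$.

\smallskip
\emph{The remaining sum.} Whether a free block exists depends only on $v$ and $v'$. If none does, then $v'-v\le5$, because any five consecutive steps contain a block. Fix such $v,v'$ and undo the Fourier expansion. We get the original inner product with $c^\circ$ in place of $c$ and with weights $\pm1$ on the words. In it, $\psi_{DA}$ is replaced by $\psi_{DA}^{(v)}$, and $\phi_{DB}$ by its part $\phi_{DB}^{(3m+1-v')}$ for the reversed word. By Cauchy's inequality and Lemma~\ref{pivot}, this is at most
\[\Sigma_v(\psi)^{1/2}\,\Sigma_{3m+1-v'}(\phi)^{1/2}\le L^{O(1)}K^{(3m-v+v'-1)/2}\cN(\phi)\cN(\psi).\]
The exponent of $K$ is at most $3m/2+2$, and $K\le L^6$. Summing over $v,v'$ completes the proof.
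\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
Write $\|T^*f\|/\|f\|=\tau=C_1M^{1/2}P^{\kappa/2}J^{-\kappa/4}$. We must show that $C_1\ll1$, so we may assume that $C_1\ge64$. Define $F(nS,S)=f(n)$. Then $\|F\|^2=\binom NJ\|f\|^2$. Each path of $\Gamma$ occurs in \eqref{bagop} for
\[\binom{N-2s}{J-s}\ge\Bigl(\frac J{4P}\Bigr)^s\binom NJ\]
bags. Lemma~\ref{amplify} therefore gives
\[\langle\T F,F\rangle\ge(J/4P)^s(\tau/2)^{3m}\|F\|^2\ge(C_1/32)^{3m}K^{3m/2}\|F\|^2.\]
Let $\T_0=1_{\rm good}\T1_{\rm good}$, both on vertices and in the model with independent residues. By the branching bound, the absolute row sums of $\T$ on the support of $F$ are at most $Q^{O(m)}$. By symmetry and Lemma~\ref{rare}, replacing $\T$ by $\T_0$ changes the inner product by at most $Q^{O(m)}P^{-1/2}x\binom NJ\le\|F\|^2$. Since $R$ is even, Jensen's inequality gives
\[\langle\T_0^RF,F\rangle\ge\Lambda^R\|F\|^2,\qquad\Lambda=(C_1/64)^{3m}K^{3m/2}.\]

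Each path changes $y$ by at most $4me^J(2P)^J$, and there are at most $P^J$ bags. So if $\delta_{\mathbf v}$ is the indicator of a vertex $\mathbf v$, then $\T_0^R\delta_{\mathbf v}$ is supported on at most $P^{3J}$ vertices. Summing over $\mathbf v=(nS,S)$ with $x<n\le2x$, we find
\[\langle\T_0^RF,F\rangle\le4L^2P^{3J/2}\sum_{\mathbf v}\|\T_0^R\delta_{\mathbf v}\|.\]
There are at most $2\|F\|^2$ such vertices. Hence some bag $S_0$ satisfies
\begin{equation}\label{lower}
\E_{x<n\le2x}\,\|\T_0^R\delta_{(nS_0,S_0)}\|^2\ge\Lambda^{2R}P^{-4J}.
\end{equation}

We bound the same mean from above. Let $\psi_0$ be the indicator of the triples $(0,S_0,r)$ with $S_0\mid r$ and $(S_0,r)$ good, and put $\psi_i=\T_0^i\psi_0$. For $y_0\in S_0\Z$ we have
\begin{equation}\label{identity}
\|\T_0^R\delta_{(y_0,S_0)}\|^2=\sum_{y,S}|\psi_R(y,S,y_0+y)|^2.
\end{equation}
The mean of the right side over the multiples $y_0$ of $S_0$ modulo $\Pi$ is $S_0\|\psi_R\|^2$.

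For $i\le R$, the function $\psi_i$ is a sum of at most $P^{3sR}$ terms, one for each sequence of $i$ paths. Each term is supported at a single $(y,S)$. There it equals a weight of size at most $1$ times the indicator that the required divisibilities hold and that all pairs visited are good. Failure of goodness is a union of $P^{O(\log P)}$ events, each a conjunction of $O(\log P)$ congruences to prime moduli. So each indicator is a formula with $\exp(O(\ell^{10}))$ conditions, and the product of two translates of such indicators is again a formula.

Expand the square in \eqref{identity} and apply Lemma~\ref{formula}(b) modulo $\Pi/S_0$. Since $P^{6sR}\varepsilon\le1$, the left side of \eqref{lower} is at most $S_0\|\psi_R\|^2+1$. Lemma~\ref{formula}(a) gives
\[\cN(\psi_i)\le\|\psi_i\|+P^{s/2}P^{3sR}\varepsilon^{1/2}\le\|\psi_i\|+S_0^{-1/2}=:t_i.\]
The $\psi_i$ are good, so Theorem~\ref{model} yields
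\[\|\psi_i\|^2=\langle\T\psi_{i-1},\psi_i\rangle\le\lambda t_{i-1}t_i.\]
If $\|\psi_i\|\ge S_0^{-1/2}$, this gives $t_i\le4\lambda t_{i-1}$. Otherwise $t_i\le2S_0^{-1/2}\le2t_{i-1}$. As $t_0\le2S_0^{-1/2}$, we conclude that
\[\Lambda^{2R}P^{-4J}\le4(4\lambda)^{2R}+1.\]
By the choice of $R$, this implies $\Lambda\le8\lambda$. Thus $(C_1/64)^{3m}\le L^{O(1)}$. Since $m\ge\log L$, we have $C_1\ll1$.
\end{proof}

\section{Proof of \texorpdfstring{Theorems~\ref{main} and~\ref{asymp}}{Theorems 1 and 2}}\label{last}

It remains to apply Theorem~\ref{norm} to the difference between the primes and a sifted model for them.

\begin{proof}[Proof of Theorem~\ref{asymp}]
Let $\cH$ be a set of $M\le L^4$ positive even integers up to $e^J$ for which the asserted inequality fails. We will show that
\begin{equation}\label{goal}
M\ll\delta^{-2}L^2J^{-\kappa/2}\ell^{10\kappa}.
\end{equation}
The right side is $o(L^4)$, so the restriction on $M$ is harmless. Since $2-\kappa/2=(6-j-k)/2$, the theorem follows on taking $C$ large in terms of $C_0$.

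First remove from $\cP$ the at most $L^5$ primes that divide an element of $\cH$. For given $a,b$, the equation $an+h=bn'$ requires $(a,b)\mid h$ and has $O(x(a,b)/b)$ solutions. So the removal changes $\mathfrak R(h)$ and $\mathfrak M$ by at most $L^{O(1)}\mathfrak M/P$. After the removal we still have
\[|\mathfrak R(h)-\mathfrak S(h)\mathfrak M|\ge\delta\mathfrak M/2\quad(h\in\cH),\qquad\mathfrak M\asymp xP^{j-1}\ell^{-5\kappa}.\]
Let $\sigma_h$ be the sign of $\mathfrak R(h)-\mathfrak S(h)\mathfrak M$.

Let $W$ be the product of the primes up to $P$, and put
\[\vartheta_W(n)=\frac W{\varphi(W)}1_{(n,W)=1},\qquad f=(\vartheta-\vartheta_W)1_{(x,2x]}.\]
Since $\vartheta_W\ll\ell^5$, we have $|f|\le2L$ and $\|f\|^2\sim xL$. For $d\le Qe^J=x^{o(1)}$ and an interval $I\subset(x,2x]$, the fundamental lemma of the sieve gives
\[\sum_{\substack{n\in I\\ n\equiv c\ (d)}}\vartheta_W(n)=1_{(c,d,W)=1}\frac{|I|}d\prod_{p\mid(d,W)}\frac p{p-1}\,\bigl(1+O(1/P)\bigr)+O(x^{1/2}).\]
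We compare this with \eqref{pnt}. As $\sum_{p\mid d,\,p>P}1/p\le L/P$, the sum over $c$ of the absolute differences is $O(xL/P)$. So \eqref{hyp} holds.

Next let $a,b$ be coprime and $h\in\cH$. The solutions of $an+h=bn'$ with $x<n\le2x$ correspond to the $n'$ in an interval of length $ax/b$ that lie in one reduced class modulo $a$. The condition $(n,W)=1$ becomes $(bn'-h,W)=1$. By the fundamental lemma and \eqref{pnt},
\begin{align*}
\sum_{\substack{x<n\le2x\\ an+h=bn'}}\vartheta_W(n)\vartheta(n')
&=\frac{ax}{b\varphi(a)}\frac W{\varphi(W)}\prod_{p\le P,\ p\nmid h}\Bigl(1-\frac1{p-1}\Bigr)\bigl(1+O(1/P)\bigr)\\
&=\frac xb\,\mathfrak S(h)\bigl(1+O(L/P)\bigr).
\end{align*}
Pairs with $(a,b)>1$ give no solutions, and they make up a proportion $O(L/P)$ of $\mathfrak M$. Summing over $a$, $b$, and $h$, we obtain
\[\delta M\mathfrak M\ll\sum_{n,n'}f(n)T(n,n')\vartheta(n').\]
Here $n'\ll xP^{j-k}$. So Cauchy's inequality and Theorem~\ref{norm} bound the right side by
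\[\ll M^{1/2}P^{\kappa/2}J^{-\kappa/4}(xL)^{1/2}(xP^{j-k}L)^{1/2}=M^{1/2}J^{-\kappa/4}L\,xP^{j-1}.\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be the constant of Theorem~\ref{asymp}, and define $x$ by $\log x=(\log X)(\log\log X)^{C+1}$. For large $X$ we have $X\le\exp(L/\ell^C)$. Take $\delta=1/2$. Since $\mathfrak S(h)>1$ for even $h$, we get $\mathfrak R(h)>0$ for all but at most
\[4L^{(6-j-k)/2}\ell^C\le(\log X)^{(6-j-k)/2}(\log\log X)^{2C+2}\]
positive even $h\le X$. In any solution counted by $\mathfrak R(h)$, the primes $n$ and $n'$ exceed $2P$. Hence $an$ is an $E_j$-number and $an+h=bn'$ is an $E_k$-number.
\end{proof}

\end{document}
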